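# Testing the initial distribution of a reversible Markov chain without knowing the time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berthet and Kanade gave a spectral formula for the number of samples needed to decide between two initial distributions of a reversible Markov chain. They assume that the elapsed time is known and that likelihood ratios lie in $[\varepsilon,1/\varepsilon]$. We remove the first assumption: we prove a spectral formula for arbitrary sets of possible times and any number of candidates, with optimal dependence on $\varepsilon$ and on the error probability. We then remove the second as well. Relative to the hardest two-point subproblem, not knowing the time costs a factor of at most $O(\log\log(1/\pi_{\min}))$, and this is sharp. Without reversibility the cost can be polynomial in the number of states. The main tool is a local packing bound for the orbit of a reversible chain in Hellinger distance.

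## 1. Introduction

Let $P$ be an irreducible transition matrix on a set $\mathcal X$ of $d\ge2$ states, reversible with respect to $\pi$. Distributions are row vectors. Write
$$\langle f,g\rangle_\pi=\sum_x\frac{f(x)g(x)}{\pi(x)},\qquad h(p,q)=\|\sqrt p-\sqrt q\|_2,\qquad \pi_{\min}=\min_x\pi(x).$$
Let $u_1=\pi,u_2,\dots,u_d$ be left eigenvectors of $P$, orthonormal for $\langle\cdot,\cdot\rangle_\pi$, with eigenvalues $\lambda_i$. For initial distributions $\mu,\mu'$, put $\alpha_i=\langle\mu,u_i\rangle_\pi$ and $\alpha_i'=\langle\mu',u_i\rangle_\pi$. Let $\varepsilon\in[0,1]$ satisfy
$$\varepsilon\pi\le\mu,\mu'\le\pi/\varepsilon. \tag{1}$$
The value $\varepsilon=0$ means that nothing is assumed. The letters $c,C$ denote positive universal constants, and $\asymp$ hides only such constants.

Fix nonempty sets of times $S,S'\subseteq\{0,1,2,\dots\}$. We observe $n$ i.i.d. samples, either from $\mu P^s$ for an unknown $s\in S$, or from $\mu'P^t$ for an unknown $t\in S'$. Let $n^*(\delta)$ be the least $n$ for which some test identifies the initial distribution with error probability at most $\delta$ at every admissible time. Unless stated otherwise, $\delta\le1/4$. Define
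$$D^2=\inf_{s\in S,\,t\in S'}\ \sum_{i=2}^d(\lambda_i^s\alpha_i-\lambda_i^t\alpha_i')^2,\qquad \Delta=\inf_{s\in S,\,t\in S'}h(\mu P^s,\mu'P^t).$$
The sum in $D^2$ equals $\|\mu P^s-\mu'P^t\|_\pi^2$.

### 1.1 Previous results

Berthet and Kanade [2, Theorems 6 and 7] treat the known-time case $S=S'=\{t\}$. Under (1), and the same bounds on $\mu/\mu'$, they prove
$$\frac{8\varepsilon(1/2-\delta)^2}{D^2}\le n^*(\delta)\le\left\lceil\frac{16\log(1/\delta)}{\varepsilon^{5/2}D^2}\right\rceil. \tag{2}$$

For known time and $\Delta\le 1$, classical theory gives $n^*(\delta)\asymp\log(1/\delta)/\Delta^2$ [1, 7]. Pensia, Jog and Loh [11] extend this to unequal error probabilities. The classical formula already improves the dependence on $\varepsilon$ and $\delta$ in (2), and we claim no novelty for that special case.

The same formula holds for *convex* composite hypotheses [7]; see [13, 14] for recent finite-sample results on convex classes. Orbits are not convex, and convexifying them can destroy the problem. For example, take a two-state chain with $\lambda_2=1/2$, $\mu\neq\pi$, $\mu'=(\mu+\mu P)/2$ and $S=S'=\{0,1\}$. Then $\Delta>0$, but the convex hulls of the two hypotheses intersect.

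For unknown time, the bounds we know of are generic. A union bound gives $C\log(|S||S'|/\delta)/\Delta^2$, and learning the distribution gives $C(d+\log(1/\delta))/\Delta^2$. The Le Cam–Birgé theory [3, 7] does better when local packing numbers can be controlled.

Two earlier results bound how often an orbit can move. Shkolnikov [12] uses entropy to count the time scales on which a reversible chain moves in total variation. Le Merdy and Xu [8] prove jump inequalities in $L^p$ for $1<p<\infty$. Here we need a bound inside every Hellinger ball, however small, which those results do not give.

### 1.2 New results

**Theorem 1 (spectral formula with unknown time).** If $\varepsilon>0$, then for all $S,S'$,
$$c\,\varepsilon\,\frac{\log(1/\delta)}{D^2}\le n^*(\delta)\le\frac C\varepsilon\,\frac{\log(1/\delta)}{D^2}.$$
Moreover, $n^*(\delta)\ge 4\varepsilon D^{-2}\log\frac1{4\delta(1-\delta)}$ for every $\delta<1/2$.

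Up to a universal constant, this contains (2) as the case $S=S'=\{t\}$. The constants do not depend on $d$, on the spectrum, or on the number of possible times.

For example, let $S=S'=\{0,\dots,T\}$. Suppose that $\mu'=\pi$, or that $\lambda_i\ge0$ and $\alpha_i\alpha_i'\le0$ for all $i\ge2$. Then every term in $D^2$ is smallest at $s=t=T$. So the Berthet–Kanade formula for time $T$ remains valid when one knows only that the time is at most $T$. For lazy chains this covers the pairs $\pi\pm\alpha u_i$ that produce their statistical window.

To dispense with (1), set
$$\Lambda=\min\Big\{d,\ \log\frac e{\pi_{\min}},\ \log\frac e\varepsilon\Big\}\ge1.$$

**Theorem 2 (arbitrary initial distributions).** For all $\mu,\mu',S,S'$,
$$n^*(\delta)\le C\,\frac{\log(1/\delta)+\log\Lambda}{\Delta^2}.$$
If $\Delta\le1$, then also $n^*(\delta)\ge c\log(1/\delta)/\Delta^2$.

For simple random walk on any graph with $d$ vertices, the extra term is thus $O(\log\log d)$, even when the walk starts from point masses.

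Now consider $M\ge2$ candidates $\mu^i$, with time sets $S_i$ and orbits $\mathcal O_i=\{\mu^iP^t:t\in S_i\}$. Assume that every candidate satisfies (1), and let $n^*(\delta)$ refer to identifying $i$. For $p\in\mathcal O_i$, let $D_1(i,p)\le\dots\le D_{M-1}(i,p)$ be the $\|\cdot\|_\pi$-distances from $p$ to the other orbits.

**Theorem 3 (adaptation and many candidates).**

(a) For each $n$ there is a rule $\hat\imath$ such that, for all $i$ and all $p\in\mathcal O_i$,
$$\mathbb P_p(\hat\imath\ne i)\le C\Lambda^{43}\sum_{j\ne i}\exp\big(-cn\,h(p,\mathcal O_j)^2\big).$$
The bound still holds if the samples come from any $\nu$ with $h(\nu,p)\le\frac1{64}\min_{j\ne i}h(p,\mathcal O_j)$.

(b) If $\varepsilon>0$, then $c\varepsilon\Gamma\le n^*(\delta)\le C\Gamma/\varepsilon$, where
$$\Gamma=\max_i\ \sup_{p\in\mathcal O_i}\ \max_{1\le k<M}\frac{\log(k/\delta)}{D_k(i,p)^2}.$$

Part (a) is informative even when all times are allowed, because its bound depends on the true time.

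**Theorem 4 (sharpness).**

(a) For every $0<\varepsilon\le1/4$, each of the two displayed bounds in Theorem 1 is attained, up to a universal constant, by a three-state instance with known time.

(b) For every large $N$ there is an instance with $0<\Delta\le1$, in which $d$, $\log(e/\pi_{\min})$ and $\log(e/\varepsilon)$ are all at most $N^2$, and
$$n^*(\delta)\ge c\,\frac{\log(1/\delta)+\log N}{\Delta^2}.$$
For infinitely many $d$, the same bound holds for a symmetric chain on $d$ states, with $\log\log d$ in place of $\log N$.

(c) For infinitely many $d$ there is an irreducible *nonreversible* instance with uniform $\pi$, $\varepsilon=1/2$ and $\Delta\ge1/16$, for which $n^*(1/4)\ge c(d/\log d)^{1/4}$.

Part (a) also shows that the $\varepsilon$-free upper bound $C\log(1/\delta)/D^2$ asserted in [2, Theorem 10] is false. Part (b) shows that each of the three terms in $\Lambda$ gives the correct worst-case order in Theorem 2.

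The upper bounds rest on the following geometric result. We have not optimized its exponents, which affect the sample complexity only through constants.

**Theorem 5 (local packing of orbits).** Let $\mu$ satisfy (1), let $0<r\le R$, and let $\mathcal A\subseteq\{\mu P^t:t\ge0\}$.

(a) If all pairwise $\|\cdot\|_\pi$-distances in $\mathcal A$ lie in $[r,R]$, then $|\mathcal A|\le4(R/r)^2$.

(b) If all pairwise Hellinger distances in $\mathcal A$ lie in $[r,R]$, then $|\mathcal A|\le C\Lambda^{43}(R/r)^{12}$.

## 2. Preliminaries

Condition (1) is preserved by $P$. The function $h^2$ is jointly convex and does not increase under Markov kernels. We also use the standard inequalities
$$h^2/2\le d_{\rm TV}\le h,\qquad h^2\le\mathrm{KL}\le\chi^2,\qquad 4d_{\rm TV}^2\le\chi^2,\qquad h^2(p^{\otimes n},q^{\otimes n})\le nh^2(p,q).$$
From $(p-q)^2=(\sqrt p-\sqrt q)^2(\sqrt p+\sqrt q)^2$ we get
$$\|p-q\|_\pi^2\le4h^2(p,q)/\varepsilon\qquad\text{if }p,q\le\pi/\varepsilon. \tag{3}$$
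By [4, Lemma 5], in our normalization,
$$\mathrm{KL}(p\|q)\le(2+\log B)\,h^2(p,q)\qquad\text{if }p\le Bq. \tag{4}$$

We also need the classical recovery inequality (see [9]). Let $Q$ be a Markov kernel and $\rho$ a distribution. The *Bayes reversal* of $Q$ with respect to $\rho$ is the kernel $T(y,x)=\rho(x)Q(x,y)/(\rho Q)(y)$, defined arbitrarily when $(\rho Q)(y)=0$. For $p\ll\rho$,
$$h^2(p,pQT)\le\mathrm{KL}(p\|\rho)-\mathrm{KL}(pQ\|\rho Q). \tag{5}$$
Indeed, the right side is the KL divergence of the joint law $p(x)Q(x,y)$ from the joint law $(pQ)(y)T(y,x)$. Passing to $x$-marginals gives (5).

## 3. Proof of Theorem 5

We may assume that $\mathcal A$ is finite. Put $K=P^2$, which is self-adjoint for $\langle\cdot,\cdot\rangle_\pi$ with spectrum in $[0,1]$. Split $\mathcal A$ according to the parity of the time, at the cost of a factor $2$. In each part, take the earliest point as $p_0$, and write $p_t=p_0K^t$.

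It remains to bound $N+1$, where $N\ge1$,
$$0=t_0<t_1<\dots<t_N=b,$$
and the points $p_{t_i}$ have pairwise distances in $[r,R]$.

### 3.1 Part (a), and the case $\Lambda=d$

If every coordinate of a Euclidean sequence $z_0,\dots,z_N$ is monotone, then
$$\sum_i\|z_{i+1}-z_i\|^2\le\|z_N-z_0\|^2. \tag{6}$$
The coordinates of $p_t$ in the basis $(u_i)$ are monotone in $t$. Hence $Nr^2\le R^2$, which proves (a).

For (b), fix $x$. For $t\ge1$, the increment $p_{t+1}(x)-p_t(x)$ is a real exponential sum in $t$ with at most $d-1$ distinct positive bases. By Rolle's theorem it vanishes identically or has at most $d-2$ real zeros. Allowing for $t=0$, the increments change sign at most $d-1$ times.

The time axis therefore splits into at most $d^2$ intervals on which all coordinates of $\sqrt{p_t}$ are monotone. By (6), $N+1\le d^2(1+R^2/r^2)$. This proves (b) when $\Lambda=d$.

From now on $\Lambda=\log(e/\gamma)$, where $\gamma=\max(\varepsilon,\pi_{\min})$. One of the following holds:

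- **(A)** $\gamma\pi\le p_t\le\pi/\gamma$ for all $t$;
- **(B)** $\pi_{\min}\ge\gamma$.

We first show that an orbit barely moves between two times whose ratio is close to $1$. We then bound the number of time scales on which it moves. Both estimates must be relative to the local diameter of the orbit, which may be arbitrarily small.

### 3.2 Smoothing

The first lemma is a polynomial identity. Its use is in the spirit of Carne [5], although the polynomials are different.

**Lemma 6.** Let $L\ge1$ and $m\ge2$ be integers, and let $k=(m-1)L$. There are real polynomials $V=\sum_jV_jy^j$ and $G=\sum_jG_jy^j$, of degree at most $2k+1$, such that
$$y^k(1-y)=V(y)+(1-y)G(y),$$
$$\sum_j|V_j|\le\frac{3L^{3/2}}m,\qquad\max_j|G_j|\le1,\qquad\max_{[0,1]}|G|\le2^{-L}.$$

*Proof.* Let $U(y)=\frac1m\sum_{j=0}^{m-1}y^j$, and set
$$G=(y^{m-1}-U^2)^L,\qquad V=(1-y)(y^k-G).$$
The polynomial $U^2$ is the generating function of a random variable in $[0,2(m-1)]$ with mean $m-1$. By convexity of $j\mapsto y^j$, we have $y^{m-1}\le U(y)^2\le(1+y^{2(m-1)})/2$ on $[0,1]$. Thus $0\le U^2-y^{m-1}\le1/2$ there, which gives the last bound.

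On the unit circle, $U^2=y^{m-1}|U|^2$ and $|U|\le1$. So $G=y^k(1-|U|^2)^L$ has modulus at most $1$, and hence $|G_j|\le1$. Also
$$|V|\le L\,|1-y|\,|U|^2\le\frac{2L}m|U|.$$
Parseval's identity gives $\sum_jV_j^2\le4L^2/m^3$. There are at most $2k+2\le2mL$ coefficients, so Cauchy–Schwarz gives the first bound. ∎

To apply this identity we need a substitute for $h^2$ that makes sense for signed measures. For $a\ge0$ and $g\in\mathbb R$, let $\Phi(a,g)=g^2/(a+|g|)$, with $\Phi(0,0)=0$. This is the perspective of the convex function $u^2/(1+|u|)$. It is therefore jointly convex and positively homogeneous, and hence subadditive. It is even in $g$ and nonincreasing in $a$, and $\Phi(a,g)\le B\,\Phi(Ba,g)$ for $B\ge1$.

For a distribution $\rho$ and a signed measure $g$, put $J_\rho(g)=\sum_x\Phi(\rho(x),g(x))$.

**Lemma 7.** For signed measures $g,g'$ and distributions $p,q,\rho$:

1. $J_\rho(g+g')\le2J_\rho(g)+2J_\rho(g')$.
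2. $J_\rho(p-\rho)\le4h^2(p,\rho)$.
3. With $J=J_\rho(p-q)$, we have $h^2(p,q)\le5J+\sqrt{5J}\,h(p,\rho)$.

*Proof.* Part 1 follows from $\Phi(a,g+g')\le2\Phi(2a,g+g')$ and subadditivity. Part 2 follows from $(\sqrt p+\sqrt\rho)^2\le4(\rho+|p-\rho|)$.

For part 3, let $E=\{x:\max(p(x),q(x))<\rho(x)/4\}$. Outside $E$ we have $\rho+|p-q|\le5(\sqrt p+\sqrt q)^2$, so those states contribute at most $5J$ to $h^2(p,q)$. On $E$ we have $\rho+|p-q|\le\frac54\rho\le5(\sqrt\rho-\sqrt p)^2$. By Cauchy–Schwarz,
$$\sum_E(\sqrt p-\sqrt q)^2\le\sum_E|p-q|\le\sqrt J\,\Big(\sum_E(\rho+|p-q|)\Big)^{1/2}\le\sqrt{5J}\,h(p,\rho).\qquad∎$$

Put $\phi(u)=h(p_0,p_u)$ and $\Omega(u)=\max_{0\le j\le u}\phi(j)$. Data processing gives $h(p_s,p_{s+u})\le\phi(u)$. Hence $\phi$ is subadditive, and $\Omega(u)$ is the Hellinger diameter of $\{p_0,\dots,p_u\}$. For integers $l\ge1$ it follows that
$$\Omega(lb)\le\Omega(b)+l\phi(b),\qquad\Omega(lb)\le l\,\Omega(b). \tag{7}$$

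**Lemma 8 (smoothing).** For $0<\eta\le1/2$ there is an integer $k=k(\eta)$, with $1\le k\le C\Lambda^3\eta^{-5}$, such that
$$h(p_v,p_{v+a})\le\eta\,\Omega(3ka)\qquad\text{for all integers }a\ge1,\ v\ge ka.$$

*Proof.* Take $k,V,G$ from Lemma 6, with
$$L=\lceil C_0(\Lambda+\log(1/\eta))\rceil,\qquad m=\lceil960L^{3/2}\eta^{-4}\rceil,$$
where $C_0$ is a large universal constant. Then $k\le mL\le C\Lambda^3\eta^{-5}$. By data processing it suffices to treat $v=ka$. Set
$$Q=K^a,\qquad q_j=p_0Q^j,\qquad\rho=\frac1{2k+2}\sum_{j=0}^{2k+1}q_j,\qquad w=\Omega(3ka).$$
By convexity, $h(q_j,\rho)\le w$ for $j\le2k+1$.

Let $g=q_0-q_1$ and $H=G(Q)$. The operator $H$ has norm at most $2^{-L}$ for $\|\cdot\|_\pi$. Since $V(1)=0$,
$$q_k-q_{k+1}=\sum_jV_j(q_j-\rho)+gH. \tag{8}$$
The functional $J_\rho$ is convex and even, and vanishes at $0$. Since $\sum_j|V_j|\le1$, Lemma 7(2) gives
$$J_\rho\Big(\sum_jV_j(q_j-\rho)\Big)\le\sum_j|V_j|\,J_\rho(q_j-\rho)\le\frac{12L^{3/2}}m\,w^2. \tag{9}$$
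We claim that
$$J_\rho(gH)\le8mL\,2^{-L}\gamma^{-2}w^2. \tag{10}$$

In case (A), $\rho\ge\gamma\pi$. Using (3),
$$J_\rho(gH)\le\gamma^{-1}\|gH\|_\pi^2\le\gamma^{-1}4^{-L}\|g\|_\pi^2\le4\gamma^{-2}4^{-L}w^2.$$

In case (B), let $\mathbf 1_x$ be the point mass at $x$. We have the row bound
$$\sum_y|H(x,y)|=\|\mathbf 1_xH\|_1\le\|\mathbf 1_xH\|_\pi\le2^{-L}\gamma^{-1/2}$$
and the weighted column bound
$$\sum_xq_0(x)|H(x,y)|\le\sum_j|G_j|\,q_j(y)\le(2k+2)\rho(y).$$
The properties of $\Phi$ now give
$$\begin{aligned}
J_\rho(gH)&\le(2k+2)\sum_y\Phi\Big(\sum_xq_0(x)|H(x,y)|,\ \sum_xg(x)H(x,y)\Big)\\
&\le(2k+2)\sum_{x,y}|H(x,y)|\,\Phi(q_0(x),g(x))\\
&\le2mL\,2^{-L}\gamma^{-1/2}J_{q_0}(g).
\end{aligned}$$
Since $J_{q_0}(g)\le4w^2$, claim (10) holds in both cases.

Combining (8)–(10) with Lemma 7(1),
$$J_\rho(q_k-q_{k+1})\le\Big(\frac{24L^{3/2}}m+16mL\,2^{-L}\gamma^{-2}\Big)w^2.$$
The first term in parentheses is at most $\eta^4/40$. The second is at most $C\,2^{-L/2}\eta^{-4}e^{2\Lambda}$ with $C$ independent of $C_0$, so it too is at most $\eta^4/40$ when $C_0$ is large. Lemma 7(3) then yields
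$$h^2(q_k,q_{k+1})\le(\eta^4/4+\eta^2/2)\,w^2\le\eta^2w^2.\qquad∎$$

One consequence is that an orbit cannot travel far and then return close to its starting point.

**Lemma 9.** $\Omega(b)\le C\Lambda^3\phi(b)$.

*Proof.* Let $k=k(1/2)$ and $1\le a\le b$. By data processing, Lemma 8 and (7),
$$\begin{aligned}
\phi(a)&\le h(p_0,p_{kb})+h(p_{kb},p_{kb+a})+h(p_{kb+a},p_a)\\
&\le2k\phi(b)+\tfrac12\Omega(3kb)\le\tfrac72k\phi(b)+\tfrac12\Omega(b).
\end{aligned}$$
Maximizing over $a$ gives $\Omega(b)\le7k\phi(b)$. ∎

### 3.3 A local entropy

Entropy relative to $\pi$ can be used to count time scales, as in [12], but it need not be small on a small piece of the orbit. We replace $\pi$ by a geometric average of the orbit itself. Write $W=\Omega(b)$.

**Lemma 10.** There are a function $F:\{0,\dots,b\}\to[0,\infty)$ with $F(0)\le13\Lambda W^2$, and Markov kernels $T_1,\dots,T_b$, such that
$$h^2(p_u,p_{u+v}T_v)\le F(u)-F(u+v)\qquad(u\ge0,\ v\ge1,\ u+v\le b).$$
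In particular, $F$ is nonincreasing.

*Proof.* Let $\theta=2^{-1/b}$, and define
$$\rho=(1-\theta)\sum_{j\ge0}\theta^jp_j,\qquad F(u)=\mathrm{KL}(p_u\|\rho)+(1-u/b)W^2.$$
Every $p_j$ is absolutely continuous with respect to $\rho$. Let $T_v$ be the Bayes reversal of $K^v$ with respect to $\rho$.

We can write $\rho=(1-\theta^v)\tau+\theta^v\rho K^v$, where $\tau$ is a mixture of $p_0,\dots,p_{v-1}$. Therefore
$$\rho K^v=\rho+\kappa(\rho-\tau),\qquad\kappa=2^{v/b}-1\le v/b.$$
Let $\sigma=p_{u+v}$. By convexity, $h(\sigma,\tau)\le W$. Using $\log z\le z-1$ and $\sigma\tau/\rho\ge2\sqrt{\sigma\tau}-\rho$, with sums over the support of $\rho$,
$$\begin{aligned}
\mathrm{KL}(\sigma\|\rho)-\mathrm{KL}(\sigma\|\rho K^v)&=\sum\sigma\log\frac{\rho K^v}\rho\le\kappa\Big(1-\sum\frac{\sigma\tau}\rho\Big)\\
&\le\kappa\,h^2(\sigma,\tau)\le\frac vbW^2.
\end{aligned}$$
Together with (5), applied to $p_u$ and $K^v$, this proves the displayed inequality of the lemma.

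It remains to bound $F(0)$. First, $p_j\ge\gamma^2p_0$ for all $j$. This is clear in case (A). In case (B), the spectrum of $K$ is nonnegative, so the spectral expansion gives $K^j(x,x)\ge\pi(x)\ge\gamma$, and hence $p_j\ge\gamma p_0$. Thus $p_0\le\gamma^{-2}\rho$ in both cases.

Next, the indices $(l-1)b\le j<lb$ have total weight $2^{-l}$ in $\rho$. By convexity and (7),
$$h^2(p_0,\rho)\le\sum_{l\ge1}2^{-l}l^2W^2=6W^2.$$
Since $2+\log\gamma^{-2}=2\Lambda$, inequality (4) gives $\mathrm{KL}(p_0\|\rho)\le12\Lambda W^2$. ∎

### 3.4 Conclusion of the proof

By Lemma 9, $r\le W\le C\Lambda^3R$. Take $\eta=r/(6W)$ and $k=k(\eta)$. Lemma 8 and (7) give
$$h(p_v,p_{v+a})\le\eta\,\Omega(3b)\le r/2\qquad\text{whenever }a\ge1\text{ and }ka\le v\le b. \tag{11}$$
Consecutive points $p_{t_i}$ are at distance at least $r$, so (11) forces $t_{i+1}>(1+1/k)t_i$. Put $\ell=k^2+1$. If $i+\ell\le N$, Bernoulli's inequality gives
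$$t_{i+\ell}\ge(1+1/k)^{k^2}t_{i+1}\ge(k+1)t_{i+1}.$$

Fix such an $i$, and let $v=kt_{i+1}$, so that $t_{i+1}+v\le t_{i+\ell}\le b$. By (11) and data processing,
$$h(p_{t_i+v}T_v,\ p_{t_{i+1}+v}T_v)\le r/2.$$
Apply Lemma 10 at $u=t_i$ and at $u=t_{i+1}$, with the same kernel $T_v$. The triangle inequality and the monotonicity of $F$ give
$$r\le h(p_{t_i},p_{t_{i+1}})\le2\sqrt{F(t_i)-F(t_{i+\ell})}+r/2.$$
Thus $F(t_i)-F(t_{i+\ell})\ge r^2/16$. Summing over $i=0,\ell,2\ell,\dots$ gives $\lfloor N/\ell\rfloor\le208\Lambda W^2/r^2$. Since $\ell\le C\Lambda^6(W/r)^{10}$,
$$N+1\le\ell\,\big(1+208\Lambda W^2/r^2\big)\le C\Lambda^7(W/r)^{12}\le C\Lambda^{43}(R/r)^{12}.\qquad∎$$

## 4. Proofs of Theorems 1–3

We pass from packing bounds to tests by the method of Le Cam and Birgé, using the tournament of [3]. We treat two settings together. Each consists of a class $\mathcal P$ of distributions containing the orbits, a metric, and a number $A$.

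- **Hellinger setting:** $\mathcal P$ is the set of all distributions, $\operatorname{dist}=h$, and $A=C\Lambda^{43}$.
- **Spectral setting** ($\varepsilon>0$): $\mathcal P=\{p:p\le\pi/\varepsilon\}$, $\operatorname{dist}(p,q)=\frac{\sqrt\varepsilon}2\|p-q\|_\pi$, and $A=4$.

By Theorem 5, a subset of an orbit with pairwise distances in $[r,R]$ has at most $A(R/r)^{12}$ points. By (3), $\operatorname{dist}\le\sqrt2$ in both settings, so rounding sample sizes up to integers affects only constants.

### 4.1 Upper bounds

**Lemma 11.** In both settings there are functions $\psi_{p,q}=-\psi_{q,p}$ on $\mathcal X$, for $p,q\in\mathcal P$, such that
$$\log\mathbb E_\nu e^{\psi_{p,q}}\le-\operatorname{dist}(p,q)^2/13$$
whenever $\nu\in\mathcal P$ and $\operatorname{dist}(\nu,p)\le\operatorname{dist}(p,q)/16$.

*Proof.* In the Hellinger setting, write $a=\sqrt p$, $b=\sqrt q$, $z=\sqrt\nu$, $m=(2a+b)/3$ and $h=h(p,q)$. Let
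$$\psi_{p,q}=\log\frac{a+2b}{2a+b},$$
with value $0$ where $a=b=0$. Then $w=e^{\psi_{p,q}}-1$ satisfies $w\le1$ and $mw=(b-a)/3$. For the Euclidean inner product, $\langle a,b-a\rangle=-h^2/2$, so $\langle2a-m,b-a\rangle=-\frac56h^2$. Since $z^2=(z-m)^2+m(2z-m)$,
$$\mathbb E_\nu w\le\|z-m\|_2^2+\tfrac13\langle2z-m,b-a\rangle\le\Big[\big(\tfrac1{16}+\tfrac13\big)^2+\tfrac13\big(\tfrac18-\tfrac56\big)\Big]h^2\le-\frac{h^2}{13}.$$

In the spectral setting, let $f=(q-p)/\pi$ and $\psi_{p,q}=\frac\varepsilon4\big(f-\mathbb E_{(p+q)/2}f\big)$. With $s=\|q-p\|_\pi$,
$$|f|\le\frac1\varepsilon,\qquad\mathbb E_\nu f^2\le\frac{s^2}\varepsilon,\qquad\mathbb E_\nu f-\mathbb E_{(p+q)/2}f=\langle\nu-p,q-p\rangle_\pi-\frac{s^2}2\le-\frac{7s^2}{16}.$$
Apply $e^x\le1+x+x^2$, valid for $|x|\le1$, to $x=\varepsilon f/4$. This gives
$$\log\mathbb E_\nu e^{\psi_{p,q}}\le-\tfrac7{64}\varepsilon s^2+\tfrac1{16}\varepsilon s^2=-\tfrac3{16}\operatorname{dist}(p,q)^2.\qquad∎$$

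**Proposition 12.** In both settings, for each $n$ there is a rule $\hat\imath$ with the following property. Let $p\in\mathcal O_i$, $s_j=\operatorname{dist}(p,\mathcal O_j)$ and $s=\min_{j\ne i}s_j$. If $\nu\in\mathcal P$ and $\operatorname{dist}(\nu,p)\le s/64$, then
$$\mathbb P_\nu(\hat\imath\ne i)\le CA\sum_{j\ne i}e^{-ns_j^2/104}.$$

*Proof.* Let $r=n^{-1/2}$, and let $\mathcal N_j$ be a maximal subset of $\mathcal O_j$ with pairwise distances at least $r$. These nets are finite. Among net points, say that $q'$ *beats* $q$ if $\sum_{l=1}^n\psi_{q,q'}(X_l)\ge0$. In every pair, at least one point beats the other. Let
$$Z(q)=\max\{\operatorname{dist}(q,q'):q'\text{ beats }q\}.$$
Choose a net point $\hat q$ minimizing $Z$, and let $\hat\imath$ be the index of a net containing it.

If $s<64r$, the claimed bound exceeds $1$ for large $C$. Otherwise choose $q_0\in\mathcal N_i$ within distance $r$ of $p$. Then $\operatorname{dist}(\nu,q_0)\le s/32$, and for $j\ne i$ every point of $\mathcal N_j$ is at distance at least $s_j/2$ from $q_0$. Moreover,
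$$\operatorname{dist}(\hat q,q_0)\le\max\{Z(\hat q),Z(q_0)\}=Z(q_0).$$
So if $\hat\imath\ne i$, then $q_0$ is beaten by some net point $q$ with $\operatorname{dist}(q_0,q)\ge s/2$. By Lemma 11 and Markov's inequality, a given such $q$ beats $q_0$ with probability at most $e^{-n\operatorname{dist}(q_0,q)^2/13}$.

Each net has at most $A(2l+2)^{12}$ points within distance $(l+1)r$ of $q_0$. Hence, for every $j$,
$$\sum_{q\in\mathcal N_j}e^{-n\operatorname{dist}(q_0,q)^2/26}\le\sum_{l\ge0}A(2l+2)^{12}e^{-l^2/26}\le CA.$$
In the union bound, $\mathcal N_j$ therefore contributes at most $CAe^{-ns_j^2/104}$ for $j\ne i$, and $\mathcal N_i$ contributes at most $CAe^{-ns^2/104}$. ∎

The Hellinger setting gives Theorem 3(a). Taking $M=2$ in the two settings gives the upper bounds in Theorems 1 and 2.

For Theorem 3(b), use the spectral setting with $n\ge416\,C_1\Gamma/\varepsilon$. The error probability is at most $C\sum_{k\ge1}(\delta/k)^{C_1}$. Since $\delta\le1/4$, this is at most $\delta$ for a large universal constant $C_1$.

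### 4.2 Lower bounds

Take $p$ and $q$ from different hypotheses, and let $B=\sum\sqrt{pq}=1-h^2(p,q)/2$. A test with error at most $\delta<1/2$ requires
$$1-2\delta\le d_{\rm TV}(p^{\otimes n},q^{\otimes n})\le\sqrt{1-B^{2n}}.$$
Hence
$$2n\log\frac1B\ge\log\frac1{4\delta(1-\delta)}. \tag{12}$$
For $\delta\le1/4$ the right side is at least $c\log(1/\delta)$. Letting $h(p,q)\to\Delta\le1$ gives the lower bound in Theorem 2.

If $p,q\ge\varepsilon\pi$, then by Cauchy–Schwarz,
$$\frac{\|p-q\|_\pi^2}\varepsilon\ge\sum\frac{(p-q)^2}{\sqrt{pq}}=\sum\frac{(p+q)^2}{\sqrt{pq}}-4B\ge\frac4B-4B\ge8\log\frac1B.$$
With (12), this proves both lower bounds in Theorem 1.

For Theorem 3(b), fix $i$, $p$ and $k$. The two-point bound gives $n^*(\delta)\ge c\varepsilon\log(1/\delta)/D_k(i,p)^2$, which suffices when $k\le2$.

For $k\ge3$, choose $q_1,\dots,q_k$ in the $k$ nearest other orbits, each arbitrarily close to attaining the distance from $p$. We have $\mathrm{KL}(q_j\|p)\le\chi^2(q_j\|p)\le\|q_j-p\|_\pi^2/\varepsilon$. Fano's inequality for $p,q_1,\dots,q_k$ gives
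$$\frac{n^*(\delta)\,D_k(i,p)^2}\varepsilon\ge\tfrac34\log(k+1)-\log2\ge\tfrac14\log(k+1).$$
Averaging the two bounds completes the proofs of Theorems 1–3. ∎

**Remark.** Theorems 1–3 and 5 also hold, with other constants, for a continuous-time reversible chain $e^{t\mathcal L}$ and time sets in $[0,\infty)$. For Theorem 5, round a finite set of times to multiples of a small $\tau$, so that the distances lie in $[r/2,2R]$, and take $P=e^{\tau\mathcal L}$. Section 4 is unchanged.

## 5. Proof of Theorem 4

Parts (b) and (c) use the standard second-moment method [6, 10]. If $I,I'$ are independent copies of a random index, then
$$1+\chi^2\big(\mathbb E\,\nu_I^{\otimes n}\,\big\|\,\nu^{\otimes n}\big)=\mathbb E\Big(1+\sum_x\frac{(\nu_I-\nu)(\nu_{I'}-\nu)}\nu\Big)^n. \tag{13}$$
Let $\Pi$ denote the matrix whose rows all equal $\pi$.

### (a) The powers of $\varepsilon$

Take $P=(1-\varepsilon)I+\varepsilon\Pi$ and $S=S'=\{1\}$. Let $\mu'$ be $\mu$ with its first two coordinates exchanged.

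- If $\pi=(\varepsilon,\varepsilon,1-2\varepsilon)$ and $\mu=(\frac13,\frac16,\frac12)$, then $D^2\asymp1/\varepsilon$ and $\Delta^2\asymp1$.
- If $\pi=(\frac14,\frac14,\frac12)$ and $\mu=(\frac\varepsilon2,\frac\varepsilon4,1-\frac{3\varepsilon}4)$, then $D^2\asymp\varepsilon^2$ and $\Delta^2\asymp\varepsilon$.

Both instances satisfy (1), with $\Delta\le1$ and $\Lambda\le3$. By Theorem 2, $n^*(\delta)\asymp\log(1/\delta)/\Delta^2$. The first instance therefore attains the upper bound of Theorem 1, and the second attains the lower bound.

### (b) The term $\log\Lambda$

We construct a small bump that travels along an almost steady flow. The states are $0,\dots,N+1$, the time sets are $S=S'=\{0,\dots,N-1\}$, and $\beta=N^{-3}$. Set
$$\mu'(0)=\tfrac12,\qquad\mu'(x)=\tfrac\beta2\quad(1\le x\le N),\qquad\mu'(N+1)=\tfrac{1-N\beta}2,$$
$$\nu_j=\mu'+\tfrac\beta2(\mathbf 1_j-\mathbf 1_{N+1})\quad(1\le j\le N),\qquad\mu=\nu_1.$$

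*A one-way chain.* Let $P_0$ move from $0$ to $1$ with probability $\beta$, and otherwise stay at $0$. Let it move from $x$ to $x+1$ for $1\le x\le N$, and stay at $N+1$. For $t<N$,
$$\mu P_0^t-\nu_{t+1}=\mu'P_0^t-\mu'=:g_t.$$
The mass of $\mu'P_0^t$ is $(1-\beta)^t/2$ at $0$, and $\frac\beta2(1-\beta)^{(t-x)_+}$ at $1\le x\le N$. Also $g_t(N+1)=t\beta/2$. Thus $|g_t|\le N\beta/2$ at the two end states, and $|g_t|\le N\beta^2/2$ elsewhere. Using $h^2\le\chi^2$, both $h^2(\mu'P_0^t,\mu')$ and $h^2(\mu P_0^t,\nu_{t+1})$ are at most $2N^{-4}$ for large $N$.

*A reversible perturbation.* Let $\xi=N^{-6}$. For $0\le x\le N$, set
$$P(x,x+1)=(1-\xi)P_0(x,x+1),\qquad P(x+1,x)=\xi P(x,x+1),$$
and put the remaining mass on the diagonal. This chain is irreducible and reversible, with $\pi(x)$ proportional to $w_x=N^{6x}$. Hence $\pi_{\min}\ge\frac12N^{-6(N+1)}$. Since $\mu,\mu'\ge\beta/2\ge\pi_{\min}$, condition (1) holds with $\varepsilon=\pi_{\min}$. All three parameters in the statement are therefore at most $N^2$ for large $N$.

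Corresponding rows of $P$ and $P_0$ differ by at most $\xi$ in total variation. After $t<N$ steps, the laws of the two chains differ by at most $N^{-5}$. Consequently
$$h(\mu'P^t,\mu')\le3N^{-2},\qquad h(\mu P^t,\nu_{t+1})\le3N^{-2}. \tag{14}$$
Since $(1-2^{-1/2})\sqrt\beta\le h(\nu_j,\mu')\le\sqrt\beta$, we get $\frac14N^{-3/2}\le\Delta\le1$ for large $N$.

*The lower bound.* Let $n=\lfloor N^3\log N\rfloor$, and let $I$ be uniform on $\{1,\dots,N\}$. By (13),
$$1+\chi^2\big(\mathbb E\,\nu_I^{\otimes n}\,\big\|\,\mu'^{\otimes n}\big)\le e^{n\beta^2}\big(1+e^{n\beta/2}/N\big)\longrightarrow1.$$
By (14), replacing each $\nu_{t+1}$ by $\mu P^t$ changes the mixture by at most $3\sqrt n\,N^{-2}\to0$ in total variation. So no test with $n$ samples has error at most $1/4$, and
$$n^*(1/4)\ge N^3\log N\ge\frac{\log N}{16\Delta^2}.$$
Averaging with the lower bound of Theorem 2 proves the first claim.

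*The symmetric version.* Replace each state $x$ by $w_x$ copies, and spread the initial masses uniformly over the copies. Set $\tilde P((x,a),(y,a'))=P(x,y)/w_y$. Detailed balance makes $\tilde P$ symmetric. At every time the copy index is uniform given $x$, so $\Delta$ and $n^*$ are unchanged. The new number of states $d=\sum_xw_x$ satisfies $\log\log d\asymp\log N$.

### (c) Reversibility is necessary

Let $\ell_1,\dots,\ell_m$ be the primes in $(z,2z]$, with $z$ large. Put $d=\sum_j\ell_j$ and $T=\prod_j\ell_j$. The prime number theorem gives $m\asymp\sqrt{d/\log d}$.

Let $\mathcal X$ be the disjoint union of the cycles $\mathbb Z/\ell_j\mathbb Z$, let $\pi$ be uniform, and let $P_0$ rotate each cycle by one step. With $\xi=1/(2T)$ and $\zeta_j$ a primitive $\ell_j$-th root of unity, set
$$P=(1-\xi)P_0+\xi\Pi,\qquad\mu(j,x)=\frac{1+\frac12\operatorname{Re}\zeta_j^x}d,\qquad\mu'=\pi,$$
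and $S=S'=\{0,\dots,T-1\}$. Condition (1) holds with $\varepsilon=1/2$. A direct computation gives
$$\langle\mu P^s-\pi,\ \mu P^t-\pi\rangle_\pi=(1-\xi)^{s+t}\,Y(s-t),\qquad Y(u)=\sum_j\frac{\ell_j}{8d}\operatorname{Re}\zeta_j^u.$$
In particular, $\|\mu P^t-\pi\|_\pi^2\ge1/32$ for $t<T$. By (3), $\Delta\ge1/16$.

Let $s,t$ be independent and uniform on $S$, and write $Y=Y(s-t)$. By the Chinese remainder theorem, the summands of $Y$ are independent and centered. Since $\sum_j(\ell_j/d)^2\le2/m$, Hoeffding's lemma gives $\mathbb Ee^{aY}\le e^{a^2/(64m)}$ for all real $a$.

For $n\le\sqrt m$, identity (13) now gives
$$\begin{aligned}
\chi^2\big(\mathbb E(\mu P^t)^{\otimes n}\,\big\|\,\pi^{\otimes n}\big)&\le\mathbb E\big(e^{n|Y|}-1\big)\le\mathbb E\,2\sinh(n|Y|)\\
&\le\big(2\,\mathbb E\cosh(2nY)-2\big)^{1/2}\le\big(2e^{1/16}-2\big)^{1/2}<1.
\end{aligned}$$
The total variation distance is thus below $1/2$, so every test has maximal error above $1/4$. Hence $n^*(1/4)>\sqrt m\ge c(d/\log d)^{1/4}$. ∎
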